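\documentclass{amsart}

\usepackage{amssymb}
\usepackage{bm}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\res}{\mathop{\mathrm{Res}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xx}{\bm{x}}
\newcommand{\zz}{\bm{z}}
\newcommand{\mmu}{\bm{\mu}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of topological recursion for dessins d'enfant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Do and Norbury that topological recursion on the irregular spectral curve $xy^2-xy+1=0$ counts dessins d'enfant. On this curve, topological recursion takes the principal parts of a rational function of $x$ at the two branch points. Tutte's recursion takes the negative part of a Laurent expansion of the same function, and the theorem follows by comparing the two. The argument also applies when the vertices carry weights.
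\end{abstract}

\maketitle

\setlength{\parskip}{0pt}
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction} \label{sec:intro}

The {\em topological recursion} of Chekhov, Eynard and Orantin \cite{CE,EO} assigns multidifferentials $\omega^g_n$ to a {\em spectral curve}, which for us is a pair of rational functions $x(z)$ and $y(z)$. The original theory asks that $y$ be analytic at the zeros of $\dd x$. Do and Norbury \cite{DN} studied {\em irregular} curves, on which $y$ may have a simple pole at such a zero. Their main theorem states that one of these curves counts dessins d'enfant. In this paper, we prove that theorem directly from the definitions.

By a {\em dessin d'enfant} we mean a graph drawn on a closed connected oriented surface so that every face is a disk, with vertices coloured black and white so that the two ends of each edge differ in colour. The faces are labelled $1,\ldots,n$. Isomorphisms respect the orientation, the colours and the labels.

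\begin{definition}
For positive integers $\mu_1,\ldots,\mu_n$, let $B_{g,n}(\mu_1,\ldots,\mu_n)$ be the sum of $1/|\mathrm{Aut}\,\Gamma|$ over the isomorphism classes of genus $g$ dessins $\Gamma$ in which face $i$ has $2\mu_i$ sides. Put
\[
F_{g,n}(x_1,\ldots,x_n)=\sum_{\mu_1,\ldots,\mu_n\geq1}B_{g,n}(\mu_1,\ldots,\mu_n)\prod_{i=1}^n x_i^{-\mu_i}.
\]
\end{definition}

The relevant spectral curve is $xy^2-xy+1=0$, with the parametrisation
\begin{equation} \label{curve}
x=z+\frac1z+2 \qquad\text{and}\qquad y=\frac{z}{1+z}.
\end{equation}
We write $x_i=x(z_i)$. Expansions at $x=\infty$ are taken at the point $z=0$, where $x^{-1}$ is a local coordinate.

\begin{theorem}[Do--Norbury {\cite[Theorem 1]{DN}}] \label{th:main}
Let $2g-2+n>0$. The invariant $\omega^g_n$ of the spectral curve \eqref{curve} is analytic at $x_1=\cdots=x_n=\infty$, and its expansion there is
\[
\Omega_{g,n}=\frac{\partial^n F_{g,n}}{\partial x_1\cdots\partial x_n}\,\dd x_1\otimes\cdots\otimes\dd x_n.
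\]
\end{theorem}

Our proof is an induction whose step concerns a single rational function $P$ of $x$, built from the invariants of lower complexity. Its finite poles lie among $0,4,x_2,\ldots,x_n$. Topological recursion says that $\omega^g_n$ is given by the principal parts of $P$ at $0$ and $4$. Tutte's recursion says that $\Omega_{g,n}$ is given by the negative part of the Laurent series of $P$ in the annulus $4<|x|<\min_{j\geq2}|x_j|$. These two functions are equal, because $0$ and $4$ are the only poles that the annulus surrounds.

Most of the work in \cite{DN} goes into showing beforehand that $\Omega_{g,n}$ is rational, with the expected poles and skew invariance. This is done by pruning the dessins, deriving two recursions for the pruned count, and proving that the pruned count is quasi-polynomial. Other routes to this and to more general theorems are known. Kazarian and Zograf \cite{KZ} and Zhou \cite{Zho} start from Virasoro constraints for dessins with weighted vertices, whose spectral curve is regular, while Ambj{\o}rn and Chekhov \cite{AC} use a matrix model. Branahl and Hock \cite{BH} allow unlabelled faces, building on the work of Chapuy and Fang \cite{CF}. Dessins are also instances of weighted Hurwitz numbers, for which topological recursion has been proved using KP integrability \cite{ACEH,BDKS}.

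The ingredients that we use are classical. Edge removal is due to Tutte \cite{Tut} and Walsh and Lehman \cite{WL}, and solving the resulting loop equations by Cauchy's formula is the method of Eynard \cite{Eyn04,Eyn16}. Two more recent works are close to ours in that they begin on the side of the invariants $\omega^g_n$. Chidambaram, Do{\l}\k{e}ga and Osuga \cite{CDO} use the general theory of refined topological recursion to show that its invariants solve the loop equations for bipartite maps. Guo and Zhang \cite{GZ} obtain Virasoro constraints for regular curves by moving residues from the zeros of $\dd x$ to the poles of $x$. The expansion of $(x-x_j)^{-2}$ by which we encode the merging of faces also appears in the bijective treatment of ordinary maps by Borot, Giacchetto and Merkens \cite{BGM}.

What we add is the reduction to one Laurent expansion in $x$, which removes several steps. No separate proof of analytic continuation is needed. No contour is moved past the poles at $x_2,\ldots,x_n$ or $\infty$, so no residues are computed there. The cases $(g,n)=(0,3)$ and $(1,1)$ are covered by the general step. Finally, we quote no theorem about topological recursion; even the symmetry of $\omega^g_n$ comes out of the induction.

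Sections~\ref{sec:TR} and~\ref{sec:dessins} contain the complete proof. Section~\ref{sec:KZ}, which is not needed for Theorem~\ref{th:main}, shows that the same argument handles the regular and irregular curves of the weighted problem together.

\section{Topological recursion} \label{sec:TR}

Throughout, $S=\{2,\ldots,n\}$ and $\dd\xx_S=\dd x_2\cdots\dd x_n$. Products of differentials are tensor products, and terms of negative genus are zero. On the curve \eqref{curve}, we have
\begin{equation} \label{identities}
xy=1+z, \qquad \dd x=\Big(z-\frac1z\Big)\frac{\dd z}{z}, \qquad x-x_j=\frac{(z_j-z)(1-zz_j)}{zz_j}.
\end{equation}
Thus $x$ is a double cover with involution $z\mapsto\frac1z$, ramified at the points $z=1$ and $z=-1$ over $x=4$ and $x=0$.

The invariants are defined by $\omega^0_1=-y\,\dd x$, by $\omega^0_2=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}$, and for $2g-2+n>0$ by
\begin{equation} \label{TR}
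\omega^g_n(z_1,\zz_S)=\sum_{\alpha=\pm1}\res_{z=\alpha}K(z_1,z)\,Q_{g,n}(z,\zz_S),
\end{equation}
where
\begin{equation} \label{Q}
Q_{g,n}(z,\zz_S)=\omega^{g-1}_{n+1}(z,\tfrac1z,\zz_S)+\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}\omega^{g_1}_{|I|+1}(z,\zz_I)\,\omega^{g_2}_{|J|+1}(\tfrac1z,\zz_J).
\end{equation}
A sum marked $\circ$ omits the terms with a factor of type $(0,1)$. The kernel is\footnote{This is the defining formula for $K$ in \cite{DN}. The expanded expression printed beside it in the arXiv version has the opposite sign, which would multiply $\omega^g_n$ by $(-1)^n$.}
\[
K(z_1,z)=\frac{-\int_{1/z}^{z}\omega^0_2(z_1,\cdot)}{2\,[y(z)-y(\frac1z)]\,\dd x(z)}.
\]
The next lemma shows that it is essentially the Cauchy kernel in $x$.

\begin{lemma} \label{lem:kernel}
We have
\begin{equation} \label{kernel}
K(z_1,z)=\frac{x}{2\,(x-x_1)\,\dd x}\,\frac{\dd z_1}{z_1}.
\end{equation}
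For $2g-2+n>0$, the invariant $\omega^g_n$ is rational, has poles only at $z_i=\pm1$, and changes sign under $z_1\mapsto\frac1{z_1}$.
\end{lemma}

\begin{proof}
By \eqref{identities},
\[
\int_{1/z}^z\omega^0_2(z_1,\cdot)=\frac{\dd z_1}{z_1-z}-\frac{\dd z_1}{z_1-\frac1z}=\frac{z-\frac1z}{x_1-x}\,\frac{\dd z_1}{z_1}
\qquad\text{and}\qquad
y(z)-y(\tfrac1z)=\frac{z-\frac1z}{x}.
\]
This gives \eqref{kernel}, which changes sign under $z_1\mapsto\frac1{z_1}$. Each Laurent coefficient at $z=\alpha$ of $K(z_1,z)$ or of $\omega^0_2(z^{\pm1},z_j)$ is a rational 1-form in $z_1$ or $z_j$ with no pole other than $\alpha$. So by induction on \eqref{TR}, $\omega^g_n$ is a finite sum of products of rational 1-forms in the separate variables, with poles only at $\pm1$.
\end{proof}

\section{Counting dessins d'enfant} \label{sec:dessins}

\subsection{Loop equations}

Put $U_g(\mu_1,\ldots,\mu_n)=\mu_1\cdots\mu_n\,B_{g,n}(\mu_1,\ldots,\mu_n)$. Set $U_0(0)=1$, and let every other $U_g$ with a zero argument vanish. The following form of Tutte's recursion is due to Kazarian and Zograf \cite{KZ}. We include a proof for completeness.

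\begin{proposition} \label{prop:tutte}
For positive integers $\mu_1,\ldots,\mu_n$,
\begin{equation} \label{tutte}
\begin{split}
U_g(\mu_1,\mmu_S)={}&\sum_{j\in S}\mu_j\,U_g(\mu_1+\mu_j-1,\mmu_{S\setminus\{j\}})\\
&+\sum_{a+b=\mu_1-1}\bigg[U_{g-1}(a,b,\mmu_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}U_{g_1}(a,\mmu_I)\,U_{g_2}(b,\mmu_J)\bigg].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Fix oriented polygons with $2\mu_1,\ldots,2\mu_n$ sides and with vertices alternately black and white. Call a side {\em positive} if it runs from black to white, and {\em negative} otherwise. A {\em gluing} pairs the positive sides with the negative sides. The colour-preserving rotations of the polygons form a group of order $\mu_1\cdots\mu_n$, which acts on the gluings that produce a connected surface of genus $g$. The orbits are the dessins and the stabilisers are their automorphism groups. Hence the number of these gluings is $U_g(\mu_1,\ldots,\mu_n)$.

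Fix a positive side of polygon 1 and glue it first. If its partner is one of the $\mu_j$ negative sides of polygon $j\neq1$, then the two polygons merge into one with $2(\mu_1+\mu_j-1)$ sides. This gives the first sum.

Otherwise, polygon 1 becomes a cylinder whose ends have $2a$ and $2b$ sides, and each pair $(a,b)$ with $a+b=\mu_1-1$ arises from exactly one partner. Cut the cylinder along its core and cap the cuts with disks, to obtain a $2a$-gon and a $2b$-gon. Here a $0$-gon is a sphere with one vertex, in accordance with our convention for zero arguments. A gluing of the remaining sides gives a connected surface of genus $g$ before this surgery precisely when, after it, it gives either a connected surface of genus $g-1$, or two surfaces of total genus $g$ containing one new polygon each. This gives the second sum.
\end{proof}

Define the formal series
\[
W_{g,n}(x_1,\ldots,x_n)=(-1)^n\sum_{\mu_1,\ldots,\mu_n\geq0}U_g(\mu_1,\ldots,\mu_n)\prod_{i=1}^n x_i^{-\mu_i-1}.
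\]
For $(g,n)\neq(0,1)$, put $\Omega_{g,n}=W_{g,n}\,\dd x_1\cdots\dd x_n$, which agrees with the notation of Theorem~\ref{th:main}. For $(g,n)=(0,1)$, equation \eqref{tutte} reads $xW_{0,1}^2+xW_{0,1}+1=0$, and the solution that vanishes at $x=\infty$ is $W_{0,1}=-y$. For all other $(g,n)$, define
\begin{equation} \label{P}
P_{g,n}=x\bigg[W_{g-1,n+1}(x,x,\xx_S)+\sum^{\circ}_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W_{g_1,|I|+1}(x,\xx_I)\,W_{g_2,|J|+1}(x,\xx_J)+\sum_{j\in S}\frac{W_{g,n-1}(x,\xx_{S\setminus\{j\}})}{(x-x_j)^2}\bigg].
\end{equation}
We expand $(x-x_j)^{-2}$ as $\sum_{k\geq1}k\,x^{k-1}x_j^{-k-1}$, so that the coefficient of each monomial in $\xx_S$ is a Laurent series in $x^{-1}$. Write $[\,\cdot\,]_-$ for the part of a series with strictly negative powers of $x$.

\begin{proposition} \label{prop:loop}
For $(g,n)\neq(0,1)$,
\begin{equation} \label{loop}
\Omega_{g,n}(z,\zz_S)=[P_{g,n}]_-\,\frac{\dd z}{z}\,\dd\xx_S.
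\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{tutte} by $(-1)^{n+1}x^{-\mu_1}\prod_{j\in S}x_j^{-\mu_j-1}$ and sum over positive $\mu_1,\ldots,\mu_n$. The left side gives $-xW_{g,n}$. The second sum on the right gives the first two terms of \eqref{P}, which involve only negative powers of $x$, together with the term $2xW_{0,1}W_{g,n}$ omitted by $\circ$. The first sum gives the negative part of the last term of \eqref{P}. Indeed, the coefficient of $x^{-\mu_1}x_j^{-\mu_j-1}$ in $x^{-m}(x-x_j)^{-2}$ is $\mu_j$ if $m=\mu_1+\mu_j-1$, and is zero otherwise. Therefore
\[
[P_{g,n}]_-=x(2y-1)\,W_{g,n}=\Big(z-\frac1z\Big)W_{g,n}.
\]
Now multiply by $\frac{\dd z}{z}\,\dd\xx_S$ and use \eqref{identities}.
\end{proof}

\begin{corollary} \label{cor:02}
We have
\[
\Omega_{0,2}(z,z_2)=\frac{\dd z\,\dd z_2}{(1-zz_2)^2}=-\omega^0_2(\tfrac1z,z_2)=\omega^0_2(z,z_2)-\frac{\dd x\,\dd x_2}{(x-x_2)^2}.
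\]
\end{corollary}

\begin{proof}
By \eqref{identities},
\[
P_{0,2}=-\frac{1+z}{(x-x_2)^2}=\frac{\partial}{\partial x_2}\bigg[\frac{zz_2}{1-zz_2}-\frac{1+z_2}{x-x_2}\bigg].
\]
When expanded for $4<|x|<|x_2|$, the first fraction in the bracket has only negative powers of $x$ and the second has none. So \eqref{loop} gives the first equality. The second is a substitution. For the third, take the logarithm of the last identity in \eqref{identities} and differentiate in both variables.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $2g-2+n>0$, and assume the theorem for all $(g',n')$ with $0<2g'-2+n'<2g-2+n$. The assumption is empty when $2g-2+n=1$.

Every factor in \eqref{Q} or \eqref{P} either has type $(0,2)$ or is covered by the assumption. By Lemma~\ref{lem:kernel} and Corollary~\ref{cor:02}, the corresponding $\Omega_{g',n'}$ is rational and is analytic where all $|z_i|<1$. In particular, the series $W_{g',n'}$ converges absolutely where all $|x_i|>4$. The corresponding $\omega^{g'}_{n'}$ is symmetric, since $\Omega_{g',n'}$ is, and the same two results give
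\[
\omega^{g'}_{n'}(\tfrac1z,\ldots)=-\Omega_{g',n'}(z,\ldots) \qquad\text{and}\qquad \omega^{g'}_{n'}(z,\ldots)=\Omega_{g',n'}(z,\ldots).
\]
The one exception is that $\omega^0_2(z,z_j)$ exceeds $\Omega_{0,2}(z,z_j)$ by $\frac{\dd x\,\dd x_j}{(x-x_j)^2}$. Substitute these relations into \eqref{Q}, using symmetry to write its first term as $\omega^{g-1}_{n+1}(\frac1z,z,\zz_S)$. The exceptional terms produce the last sum in \eqref{P}, and we obtain
\begin{equation} \label{QP}
Q_{g,n}=-\frac{P_{g,n}}{x}\,(\dd x)^2\,\dd\xx_S.
\end{equation}

Now fix $z_2,\ldots,z_n$ near $0$, so that $4<|x_j|<\infty$. The map $z\mapsto\frac1z$ preserves $Q_{g,n}$, since it fixes the first term of \eqref{Q} by symmetry and permutes the others. By Lemma~\ref{lem:kernel}, the poles of $Q_{g,n}$ lie among $z=\pm1$ and $z=z_j^{\pm1}$. So \eqref{QP} shows that $P_{g,n}$ is a rational function of $x$ whose finite poles lie among $0,4,x_2,\ldots,x_n$. The series \eqref{P} converges absolutely in the annulus $4<|x|<\min_{j\in S}|x_j|$, whose outer radius is infinite if $n=1$, so it is the Laurent expansion of $P_{g,n}$ there. Its negative part is the sum of the principal parts at the poles that the annulus surrounds. That is,
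\begin{equation} \label{cauchy}
[P_{g,n}]_-\Big|_{x=x_1}=\sum_{c=0,4}\res_{x=c}\frac{P_{g,n}\,\dd x}{x_1-x}.
\end{equation}

Finally, insert \eqref{kernel} and \eqref{QP} into \eqref{TR}. Since $x$ has ramification index two at $z=\pm1$, a residue there is twice the corresponding residue in $x$. Hence
\[
\omega^g_n(z_1,\zz_S)=\bigg[\sum_{\alpha=\pm1}\res_{z=\alpha}\frac{P_{g,n}\,\dd x}{2(x_1-x)}\bigg]\frac{\dd z_1}{z_1}\,\dd\xx_S
=\bigg[\sum_{c=0,4}\res_{x=c}\frac{P_{g,n}\,\dd x}{x_1-x}\bigg]\frac{\dd z_1}{z_1}\,\dd\xx_S.
\]
By \eqref{cauchy} and \eqref{loop}, the right side is $\Omega_{g,n}(z_1,\zz_S)$. Since $\omega^g_n$ is analytic at $z_1=\cdots=z_n=0$ by Lemma~\ref{lem:kernel}, this series is its expansion there.
\end{proof}

\begin{example}
Corollary~\ref{cor:02} gives $P_{1,1}=xW_{0,2}(x,x)=\frac{1}{x(x-4)^2}$, which equals its own negative part. So
\[
\omega^1_1=\frac{1}{x(x-4)^2}\,\frac{\dd z}{z}=\frac{z^2\,\dd z}{(1+z)^2(1-z)^4}=-\big(x^{-4}+10x^{-5}+70x^{-6}+\cdots\big)\,\dd x.
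\]
Thus $1$, $10$ and $70$ gluings of the bicoloured hexagon, octagon and decagon produce a torus.
\end{example}

\section{The weighted count of Kazarian and Zograf} \label{sec:KZ}

Fix $u,v>0$, and give each black vertex weight $u$ and each white vertex weight $v$. Do and Norbury \cite[Section 5]{DN} write the spectral curve of this problem as
\begin{equation} \label{curveKZ}
x=\sqrt{uv}\,\Big(z+\frac1z\Big)+u+v \qquad\text{and}\qquad y=\frac{\sqrt v\,z}{\sqrt u+\sqrt v\,z}.
\end{equation}
It is regular for $u\neq v$, which is the case treated in \cite{KZ,Zho}, and it reduces to \eqref{curve} for $u=v=1$. Do and Norbury report that they were unable to derive Theorem~\ref{th:main} as a limit of the regular case. The proof above makes no distinction between the two cases.

\begin{theorem} \label{th:weighted}
For all $u,v>0$, Theorem~\ref{th:main} holds for the weighted count of dessins and the curve \eqref{curveKZ}.
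\end{theorem}

\begin{proof}
Put $s=\sqrt{uv}$. The identities \eqref{identities} become
\[
xy=v+sz, \qquad \dd x=s\Big(z-\frac1z\Big)\frac{\dd z}{z}, \qquad x-x_j=s\,\frac{(z_j-z)(1-zz_j)}{zz_j}.
\]
The factor $s$ cancels from the kernel, so Lemma~\ref{lem:kernel} is unchanged.

The operations in the proof of Proposition~\ref{prop:tutte} preserve the vertices. When polygon 1 is split, one piece contains the black end of the glued side and the other contains the white end. So a $0$-gon has weight $u$ in one position and $v$ in the other. Let $H=\sum_{\mu\geq1}U_0(\mu)\,x^{-\mu}$, now with weights. The case $(g,n)=(0,1)$ reads $xH=(H+u)(H+v)$, whence $H=sz$. For other $(g,n)$, the term $2xW_{0,1}W_{g,n}$ in the proof of Proposition~\ref{prop:loop} becomes $-(2H+u+v)\,W_{g,n}$. Therefore
\[
[P_{g,n}]_-=(2H+u+v-x)\,W_{g,n}=s\Big(z-\frac1z\Big)W_{g,n},
\]
and \eqref{loop} is unchanged. The weight of the $0$-gon does not affect $[P_{0,2}]_-$, so we may take $P_{0,2}=-sz/(x-x_2)^2$. Since $\frac{s(z_2-z)}{x-x_2}=\frac{zz_2}{1-zz_2}$, Corollary~\ref{cor:02} is unchanged as well. The induction now proceeds as before, with $(\sqrt u-\sqrt v)^2$ and $(\sqrt u+\sqrt v)^2$ in place of $0$ and $4$.
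\end{proof}

\end{document}
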